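# Chaotic sedimentation of three equal particles in Stokes flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that three equal particles settling in a vertical plane in an unbounded Stokes fluid can move chaotically. For point particles released on a horizontal line, every sequence of exchanges of neighbours occurs, and the three possible break-ups have a Cantor set of common boundary points. For point particles, and for well separated rigid spheres, there are infinitely many periodic relative motions and a compact invariant set of positive topological entropy. The proof encloses the stable manifold of a self-similar solution and finds a heteroclinic cycle of saddle-foci by shooting. All estimates can be checked by hand.

## 1. Introduction

Two equal spheres in a very viscous fluid settle without relative motion. Three can overtake one another many times before a pair escapes and leaves the third behind. Jánosi, Tél, Wolf and Gallas [13] studied this numerically for point particles (Stokeslets) in a vertical plane. They found that the outcome depends sensitively on the initial spacing, and attributed this to a chaotic saddle. Similar scattering was later computed for spheres [7]. The problem is a standard example of chaos without inertia, but to our knowledge the chaos has never been proved.

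The difficulty is that the equations for equal point particles contain no parameter to perturb. In this paper we prove that they are chaotic (Theorems 4 and 5), and we extend the result on entropy to rigid spheres with the full hydrodynamic interaction.

Modulo scaling, a self-similarly expanding triangle and a self-similarly collapsing one are saddle-foci of a three dimensional flow. Symmetry connects their one dimensional invariant manifolds. We show that the two dimensional manifolds cross. For this we build an explicit region in which the only orbits that never exit are those on the stable manifold, and then shoot along a curve of symmetric initial conditions. This is an argument of Ważewski type [17]. Shooting across an explicitly enclosed stable manifold is used in [3], with interval arithmetic, to establish Shil'nikov homoclinics.

Cycles of two saddle-foci were studied by Bykov [1] and, for reversible flows, by Lamb, Teixeira and Webster [14]. Moeckel [15] used spiralling near triple collision to produce chaos in celestial mechanics. We do not establish that our crossing is transverse, so we give a local analysis that allows tangency of any odd order. To control the size of the triangle we use reversibility. That homoclinic tangles of reversible flows have positive entropy is a theorem of Homburg, Lamb and Turaev [12], and we include a proof of the version we need.

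The earlier rigorous results on bounded motions that we know of concern periodic and quasiperiodic solutions which do not lie in a vertical plane [11, 2, 8]. Periodic motions of close spheres have been found numerically [5]. For point particles in a vertical plane, the unstable periodic motion proposed in [13] was not found there directly; see the discussion in [9]. Theorem 5 provides infinitely many periodic motions.

Section 2 lists the general results that we quote. Section 3 describes the model and states the theorems. Section 4 derives chaos from an assumed heteroclinic crossing. Section 5 encloses the stable manifold, and Section 6 treats the size of the triangle and the radius of the particles. The crossing is established in Section 7.

## 2. Preliminaries

### 2.1 Notation

Norms are Euclidean. Points of the vertical plane are written $(x,z)$, and $e=(0,1)$ is the direction of gravity. Numerical values of angles are given in degrees, but derivatives are taken in radians.

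### 2.2 Linearisation and hyperbolicity

**Theorem 1** [16]. *Suppose that the eigenvalues $\lambda_j$ at a hyperbolic zero of a $C^\infty$ vector field satisfy no relation $\lambda_j=\sum k_i\lambda_i$ with integers $k_i\ge0$, $\sum k_i\geq 2$. Then the field is locally $C^\infty$ conjugate to its linear part.*

**Theorem 2** [4]. *Suppose that a diffeomorphism is chain recurrent on a compact invariant set $\Lambda$, and that no nonzero tangent vector based in $\Lambda$ has a bounded full orbit. Then $\Lambda$ is hyperbolic.*

### 2.3 Normally hyperbolic laminations

Let a smooth local diffeomorphism $f$ of a surface have a hyperbolic set $\Lambda$ on which it is conjugate to the shift on $\{0,1\}^{\mathbb Z}$. Let $F_0(X,y)=(f(X),y+\psi(X))$, with $\psi$ smooth. For any $Y>0$, the circles $\{X\}\times\mathbb R/4Y\mathbb Z$, $X\in\Lambda$, form a compact, plaque expansive, normally hyperbolic lamination. Its persistence, and the existence of strong stable and unstable manifolds, give the following.

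**Theorem 3** [10, §§6–7]. *There are $C>0$ and $\lambda\in(0,1)$, independent of $Y$, with the following property. Let $F$ commute with $y\mapsto y+4Y$ and be sufficiently $C^2$ close to $F_0$. For each $\omega\in\{0,1\}^{\mathbb Z}$, the points whose orbits shadow the orbit of $\omega$ in the $X$ coordinate form a graph over the $y$ axis, which depends continuously on $\omega$. On these graphs $F$ shifts $\omega$ and maps $y$ to $f_\omega(y)$, where $f_\omega$ is increasing and $|f_\omega(y)-y|\le C$. Moreover:*

**(H)** *If $\omega_i=\omega_i'$ for all $i<k$, then an increasing homeomorphism $y_k\mapsto y_k'$ pairs the orbits over $\omega$ and $\omega'$ so that $|y_{k-j}-y'_{k-j}|\le C\lambda^j$ for $j\geq0$. The same holds in forward time if $\omega_i=\omega_i'$ for all $i\ge k$.*

## 3. The three-particle sedimentation model

### 3.1 Equations and results

In suitable units, and in a frame falling with a single particle, three equal Stokeslets obey

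$$\dot r_i=\sum_{j\ne i}U(r_i-r_j),\qquad U(r)=\frac{e}{|r|}+\frac{(e\cdot r)\,r}{|r|^3}. \tag{1}$$

We consider motions in a vertical plane. Release the particles from

$$r_1=(-1,0),\qquad r_2=(d,0),\qquad r_3=(1,0).$$

Particle $i$ is *left behind* if, as $t\to\infty$, the distance between the other two tends to a positive limit and their distance from particle $i$ tends to infinity. Let $D_i$ be the set of $d$ for which this happens. A *$\delta$-row* is a configuration which, after translation and dilation, has one particle within $\delta$ of each of $(-1,0),(0,0),(1,0)$.

**Theorem 4.** *For every small $\delta>0$ there is an embedding of $\{\mathsf L,\mathsf R\}^{\mathbb N}$ onto a Cantor set*

$$\mathcal K\subset(0,\delta)\cap\partial D_1\cap\partial D_2\cap\partial D_3$$

*with the following property. For $d\in\mathcal K$ the solution exists for all $t\ge0$ and forms a $\delta$-row at times $0=t_0<t_1<\dots\to\infty$. The order of the particles at $t_k$ is obtained from that at $t_{k-1}$ by exchanging the two on the left if the $k$-th symbol is $\mathsf L$, and the two on the right if it is $\mathsf R$.*

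We also consider three equal, homogeneous rigid spheres of radius $b$, settling freely in an unbounded Stokes fluid with no-slip boundary conditions. Their centres satisfy an autonomous ODE, and vertical planes are invariant. By the case $b=0$ we mean (1).

**Theorem 5.** *There are $b_0>0$ and $M>1$ such that the following holds for $0\le b<b_0$. The relative motion in a vertical plane has a compact invariant set of positive topological entropy and infinitely many periodic orbits, with all distances $|r_i-r_j|$ in $[1/M,M]$.*

By scaling, this covers spheres of any radius at sufficiently large separations. We do not estimate $b_0$.

### 3.2 The flow of shapes

Let $\mathcal M$ be the three dimensional manifold of configurations of distinct points, modulo translations, dilations and relabelling. Define the logarithmic size $y$ by $e^{2y}=\sum_{i<j}|r_i-r_j|^2$. After multiplication by $e^{2y}$, the field (1) induces an analytic flow on $\mathcal M$. The reflection $\mu:x\mapsto-x$ commutes with this flow, and the reflection $\rho:z\mapsto-z$ reverses it.

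Put $u=r_1-r_3$, $v=r_2-r_3$ and $w=u-v$. Since $U$ is even,

$$\dot u=U(w)-U(v),\qquad \dot v=U(w)-U(u),\qquad \dot w=U(u)-U(v). \tag{2}$$

Write

$$u=p(\sin\theta_1,\cos\theta_1),\quad v=q(\sin\theta_2,\cos\theta_2),\quad w=\ell(\cos\alpha,-\sin\alpha),$$

with $\theta_1=\theta+\gamma$ and $\theta_2=\theta-\gamma$. Set $\beta=\theta-\alpha$. Then $(\theta,\alpha,\gamma)$ are local coordinates on $\mathcal M$ in the domain $\gamma>0$, $|\beta|<90^\circ-\gamma$. We abbreviate

$$s=\sin\theta,\quad c=\cos\theta,\quad a=\sin\alpha,\quad g=\cos\beta,\quad S=\sin\gamma,\quad \kappa=1-2S^2 .$$

In this domain $g>S$.

**Lemma 6.** *In the time $\tau$ given by $dt=pq\sin2\gamma\,d\tau$, the domain above is invariant, and*

$$\theta'=-As-Ba,\qquad \alpha'=Rs-mga,\qquad \gamma'=S\cos\gamma\,(mc-N), \tag{3}$$

*where*

$$\begin{gathered}
m=S(4+2\kappa),\qquad n=2S(1-S^2)(1+2S^2),\\
A=\kappa g-n,\qquad B=2S^2+\kappa g^2,\qquad R=S\big(3-\kappa+(2+4\kappa)g^2\big),\\
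N=\cos\alpha\cos2\beta-2a\sin2\beta=f(\alpha)\cos2\theta+2a^3\sin2\theta ,
\end{gathered}$$

*and $f(\alpha)=(1+2a^2)\cos\alpha$.*

We derive these equations in the Appendix. Note that $n\le 9S/4$. The even function $f$ increases on $[0,45^\circ]$ from $1$ to its maximum $\sqrt2$.

### 3.3 Escape and self-similar motion

Let $Z=e\cdot(u+v)/2$ and $\mathcal E=\{Z\ge10\ell\}$.

**Lemma 7.** *In $\mathcal E$ the ratio $Z/\ell$ has positive derivative, $S<1/16$, and particle 3 is left behind.*

*Proof.* We have $1\le|r|\,e\cdot U(r)\le2$ and $\|DU(r)\|\le3/|r|^2$. The segment from $u$ to $v$ is at distance at least $0.95Z$ from the origin. Hence (2) gives $\dot Z\ge3/(4\ell)$ and $|\dot\ell|\le4\ell/Z^2$, so $(Z/\ell)^{\cdot}\geq0.35/\ell^2$. Also $|d(1/\ell)/dZ|\le 6/Z^2$, so the total variation of $1/\ell$ is at most $0.6/\ell(0)$. Thus $\ell$ has a positive finite limit and $Z\to\infty$. Finally, $\ell$ is the shortest side and $\sin2\gamma\le\ell/p\le1/9.5$. ∎

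The *axis* $\theta=\alpha=0$ consists of isosceles triangles and is invariant. On it $\gamma'=S\cos\gamma\,(6S-4S^3-1)$. There is exactly one equilibrium $E^+$, at $S=S_*\in(0.16,0.17)$. It represents an expanding triangle, and $E^-=\rho E^+$ represents the finite time collapse described in [6]. Let $H$ be the equally spaced horizontal row.

**Lemma 8.** *The point $E^+$ is a saddle-focus to which Theorem 1 applies. Its stable manifold $W^s$ is two dimensional and tangent to $\{\gamma=\mathrm{const}\}$. One branch of its unstable manifold enters $\mathcal E$. The other passes through $H$ and tends to $E^-$.*

*Proof.* The linearisation of (3) is block diagonal. Using $4S_*^3=6S_*-1$, the eigenvalue along the axis is $6S_*-3S_*^2>0$. The other block is

$$\begin{pmatrix}-A&-1\\ R&-1\end{pmatrix},\qquad A=4S_*-3S_*^2\in(0,1),\quad R=8S_*-6S_*^3>1 .$$

Its eigenvalues are not real, and their real part is $-(1+4S_*-3S_*^2)/2$. The cubic for $S_*$ is irreducible over $\mathbb Q$, so the ratio of this number to $6S_*-3S_*^2$ is irrational. Taking real parts excludes every resonance.

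On the branch $S<S_*$ we have $\gamma\to0$. On the other branch $\dot\gamma=(m-1)/(2p^2)>0$ up to and including $\gamma=90^\circ$, which is $H$. Since $\rho H=H$, this orbit tends to $E^-$. ∎

## 4. Establishing chaos from a heteroclinic crossing

After a constant rescaling of time, there are smooth coordinates $(\zeta,\eta)\in\mathbb C\times\mathbb R$ on a small neighbourhood of $E^+$, covering $|\zeta|,|\eta|\leq 1$, in which the flow is

$$(e^{\nu t}\zeta,\;e^t\eta),\qquad \operatorname{Re}\nu<0<\operatorname{Im}\nu .$$

By averaging the conjugacy over $\mu$ we arrange that $\mu(\zeta,\eta)=(-\zeta,\eta)$. Let $\eta>0$ be the branch leading to $H$.

Let $\Sigma_0$ consist of the shapes near $H$ with outer particles at $\pm(1,z)$ and middle particle at $(x,0)$. It is a cross-section, on which $\mu=-\mathrm{id}$ and $\rho(x,z)=(x,-z)$. We transport the coordinate $\zeta$ from $\{\eta=1\}$ to $\Sigma_0$ along the flow. Then $\mu\zeta=-\zeta$ and $\rho\zeta=J\zeta+O(|\zeta|^2)$, where $J$ is a real linear map with eigenvalues $1$ and $-1$.

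Suppose that $h\in W^s$ is fixed by $\rho$, so that its orbit runs from $E^-$ to $E^+$. Let $\Sigma$ be a small $\rho$-invariant cross-section at $h$. The orbit of $X\in\Sigma$ reaches $|\zeta|=1$ at a point $(e^{i\phi(X)},\eta(X))$. This defines coordinates $(\phi,\eta)$ on $\Sigma$, and we may take $\phi(h)=0$. If $\eta(X)$ is small and negative, the orbit enters $\mathcal E$. If it is small and positive, the orbit reaches $\Sigma_0$ at

$$G(X)=e^{i\phi(X)+\nu T},\qquad T=-\log\eta(X). \tag{4}$$

By symmetry, a point $\zeta\in\Sigma_0$ flows to $\rho X$ if $\rho\zeta=G(X)$, and to $\mu\rho X$ if $\rho\zeta=-G(X)$.

**Definition 9.** We call $h$ a *crossing* if the restriction of $\eta\circ\rho$ to $\{\eta=0\}$ has a zero of finite odd order at $h$. It is an *exchange crossing* if, in addition, the left-to-right orders of the particles at the two ends of its orbit differ by exchanging the two on the left.

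**Theorem 10.** *If an exchange crossing exists, then Theorem 4 holds.*

*Proof.* Take $\Sigma_0$ so small that it consists of $\delta$-rows. Call a half-open interval $I$ of values of $d$ *active* if its solutions reach $\Sigma_0$ along a continuous curve $\zeta(d)\ne0$ which tends to $0$ at the open end, and along which a continuous branch of $\arg\rho\zeta(d)$ is bounded above. The initial conditions form a smooth curve in $\Sigma_0$ through $H$, so a short interval $(0,d_0]$ is active.

Let $I$ be active, and write $\rho\zeta(d)=e^{i\phi+\nu T}$ with $\phi,T$ continuous. At the open end $T\to\infty$, and hence $\phi\to-\infty$. Fix a small $\varepsilon>0$. For every large integer $k$ there is a compact subinterval on which $\phi+k\pi$ traverses $[-\varepsilon,\varepsilon]$. Its solutions reach $\Sigma$ if $k$ is even and $\mu\Sigma$ if $k$ is odd. Up to $\mu$, they arrive along an arc uniformly close to $\rho\{|\phi|\le\varepsilon,\ \eta=0\}$. Since $h$ is a crossing, $\eta$ has opposite signs at the ends of this arc.

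The arc therefore contains a piece on which $\eta$ is small and negative. For these solutions, the particle that is in the middle at $E^+$ is left behind. The arc also contains a half-open piece on which $\eta>0$ and $\eta\to0$. By (4), this piece returns to $\Sigma_0$ as a curve with $\zeta\to0$ and $\arg\zeta\to+\infty$. Since $J$ reverses orientation, $\arg\rho\zeta\to-\infty$.

We obtain active intervals $I_{\mathsf L},I_{\mathsf R}$ with disjoint closures contained in $I$. Their solutions follow the orbits of $h$ and $\mu h$ respectively, and so make the left and the right exchange. We may shorten them towards their open ends. Solutions on $W^s$ expand and exist for all positive physical time, so we can arrange that each exchange takes physical time at least $1$.

Iterating, with lengths tending to zero, gives $\mathcal K$. Within one further exchange either outer particle can be left behind, and within two so can the middle one. Hence every interval of the construction meets $D_1$, $D_2$ and $D_3$. The points of $\mathcal K$ belong to none of these sets, so they lie on all three boundaries. ∎

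**Theorem 11.** *If a crossing exists, there is a return map $\Pi$ on a subset of $\Sigma$, possibly composed with $\mu$, such that $\rho\Pi\rho=\Pi^{-1}$ and the following holds. The map $\Pi^2$ is a return map of the flow and has a hyperbolic set $\Lambda$ on which it is conjugate to the shift on $\{0,1\}^{\mathbb Z}$. The involution $\rho\Pi$ acts on $\Lambda$ by $\omega_i\mapsto\omega_{-i}$.*

*Proof. Step 1: the return map.* In an eigenbasis of $J$, multiplication by $\nu$ has nonzero trace, and hence a nonzero diagonal entry. Let $\zeta_0$ be the corresponding eigenvector. Choose $\rho'\in\{\rho,\mu\rho\}$ so that $J'=D\rho'(0)$ fixes $\zeta_0$. The vector $\nu\zeta_0$ is parallel to neither eigenvector, so $\nu\zeta_0$ and $J'(\nu\zeta_0)$ are independent over $\mathbb R$.

Define $X'=\Pi X$ by $G(\rho X')=\rho'G(X)$. Choose an arithmetic progression $T_n\to\infty$ with $e^{\nu T_n}\in\mathbb R_+\zeta_0$, such that $\varepsilon_n=e^{-T_n}$ satisfies $\varepsilon_{n+1}\le\varepsilon_n/16$. Write the coordinates $(\phi,T)$ of $X$ and $\rho X'$ as $(\phi,T_n+t)$ and $(\bar\phi,T_n+\bar t)$. After rescaling, the equation for $\Pi$ converges in $C^2$, as $n\to\infty$, to

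$$e^{i\bar\phi+\nu\bar t}\zeta_0=J'\big(e^{i\phi+\nu t}\zeta_0\big).$$

By the independence just noted, the implicit function theorem solves it for $(t,\bar t)$, uniformly for large $n$. We obtain functions $H_n$ on a fixed neighbourhood of $0\in\mathbb R^2$, with values in $(1/2,2)$ and uniformly bounded derivatives, such that locally $X'=\Pi X$ is equivalent to

$$\eta(X)=\varepsilon_nH_n\big(\phi(X),\phi(\rho X')\big),\qquad \eta(\rho X')=\varepsilon_nH_n\big(\phi(\rho X'),\phi(X)\big). \tag{5}$$

*Step 2: the crossing.* Let $K=[1/2,2]\times[0,1/8]$ and $\Theta=(\eta,\eta\circ\rho)$. We claim that for small $\varepsilon$ there are maps $\Xi_\varepsilon:K\to\Sigma$ with $\Theta\circ\Xi_\varepsilon=\varepsilon\cdot\mathrm{id}$, which tend in $C^1$ to the constant $h$.

Let $k$ be the order of the crossing. If $k=1$, then $\Theta$ is a local diffeomorphism and the claim follows. If $k\geq3$, then $d(\eta\circ\rho)=\pm d\eta$ at $h$, because $\rho$ is an involution. Substitute $\phi=\varepsilon^{1/k}\xi$ and $\eta=\varepsilon\eta_1$. The equation $\eta\circ\rho=\varepsilon\eta_2$ then converges in $C^1$ on compact sets to

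$$c_0\xi^k\pm\eta_1=\eta_2,\qquad c_0\ne0 .$$

On $K$ we have $|\eta_2\mp\eta_1|\ge3/8$. As $k$ is odd, there is one real solution, and it is simple. The implicit function theorem proves the claim.

*Step 3: the horseshoe.* Given $\omega$, put $n_{2i}=n+1+\omega_i$ and $n_{2i+1}=n$. We seek $(X_j)_{j\in\mathbb Z}$ such that each pair $(X_j,X_{j+1})$ satisfies (5) with index $n_j$. These equations prescribe a value in $\varepsilon_nK$ for $\Theta(X_j)$ when $j$ is odd, and for $\Theta(\rho X_j)$ when $j$ is even.

Applying $\Xi_{\varepsilon_n}$ expresses $X_j$ as a function of $X_{j-1},X_j,X_{j+1}$. For large $n$ this is a contraction, with constant $1/2$, on the sequences in a small closed disc about $h$ with the supremum norm. Its fixed point depends continuously on $\omega$ in the product topology, and it determines $\omega$ through the sizes of $\eta(X_{2i})$. Let $\Lambda$ be the set of the points $X_0$. By uniqueness, $(\rho X_{1-j})_j$ is the solution for the reversed sequence.

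Tangent orbits satisfy $|\delta X_j|\le\frac12\max_{|i-j|\le1}|\delta X_i|$, so a bounded one vanishes. Theorem 2 gives hyperbolicity. ∎

## 5. Bounds on the stable manifold of the expanding triangle

We follow the solutions of (3) that start on the square

$$\mathcal Q=\{0<\gamma\le25^\circ,\quad 0<\theta\le25^\circ,\quad \alpha=90^\circ-\gamma-\theta\}.$$

Put $V=2-\cos\theta-\cos\alpha$. We use four consecutive stages, each starting at the moment when the preceding one ends.

| Stage | Region | Ends at | Decreasing function |
|---|---|---|---|
| I | $0<\theta\le25^\circ,\ \ \theta<\alpha<90^\circ$ | $\theta=0$ | $\theta$ |
| II | $\theta<0<\alpha,\ \ \alpha-2\theta<90^\circ,\ \ \alpha-3\theta<120^\circ$ | $\alpha=0$ | $\alpha$ |
| III | $\theta<0,\ \ -35^\circ<\alpha<0,\ \ V<1-\cos40^\circ$ | $\theta=0$ | $V$ |
| IV | $V<1-\cos35^\circ$ | never | $V$ |

An orbit is *stopped* at the first occurrence of one of the following events.

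- $(+)$: $\gamma\ge25^\circ$ in stage I, or $S\ge1/4$ in a later stage.
- $(-)$: the orbit is in $\mathcal E$, or $S\le1/16$ in stage IV.

Let $\mathcal Q_\pm$ be the corresponding sets of initial points. They are disjoint by Lemma 7. Let $\mathcal Q_0$ be the set of points that are never stopped. The aim of this section is the following result.

**Theorem 12.** *The sets $\mathcal Q_\pm$ are open in $\mathcal Q$. Every orbit from $\mathcal Q_0$ reaches stage IV, converges to $E^+$, and satisfies $\alpha>-35^\circ$ for all $\tau\ge0$.*

We need three lemmas. In them we repeatedly use that, for $S\le1/4$,

$$\kappa\ge\tfrac78\geq 3.5S,\qquad m\ge5.75S,\qquad n<0.528,\qquad S(2+5.5g^2)\le R\le8S. \tag{6}$$

**Lemma 13.** *Off the axis, $V'<0$ in the closure of region III for $0<S\le1/4$, and in the closure of region IV for $1/16\le S\le1/4$.*

*Proof.* By (3),

$$V'=-As^2+(R-B)sa-mga^2 .$$

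If $sa\ge0$, then $|\beta|\le40^\circ$ and $g>0.766$. If $sa<0$, we are in region IV, where $2\cos(\beta/2)\ge c+\cos\alpha>1.819$, so $g>0.65$. In both cases $A>0$ by (6). It suffices to show that $(R-B)^2<4Amg$ whenever $(R-B)sa>0$.

We have

$$\frac{R-B}{S}=2-2S+2S^2+g^2\Big(6+2S-8S^2-\frac1S\Big).$$

The derivative of this expression in $S$ is at least $14g^2-2>0$. The expression is positive at $S=1/6$ and equals $13/8+2g^2$ at $S=1/4$.

Suppose that $sa>0$ and $R>B$. For $0.766\le g\le1$ we have $13/8+2g^2\le3.66g$ and $A\ge0.185g$. Therefore

$$(R-B)^2\le3.35Sg^2<4.25Sg^2\le4Amg .$$

Suppose that $sa<0$ and $R<B$. Then $1/16\le S<1/6$, so $B-R\le(1-6S)g^2\le\frac58g^2$ and $A\ge\frac{17}{18}g-\frac38\ge0.36g$. Therefore

$$(R-B)^2<0.4g^2<0.5g^2<4Amg .\qquad∎$$

**Lemma 14.** *Until it is stopped, an orbit from $\mathcal Q$ can leave each region only through the face given in the table. It crosses that face transversally and enters the next region. The listed function has negative derivative off the axis, and $g$ and $c$ stay bounded away from zero.*

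*Proof.* The axis is invariant, so it is never reached.

*Stage I.* Here $\kappa>0.64$ and $s=ag+\sin\beta\cos\alpha\le ag$. Since $B+\kappa g^2\ge4\sqrt\kappa\,Sg\ge3.2Sg$ and $n\le2.25S$, we have $B+Ag\ge B/4$. Hence

$$\theta'\le-a\min(B,B+Ag)\le-aB/4<0 .$$

On the face $\theta=\alpha$ we have $\alpha'=S(1+\kappa)a>0$, so the orbit cannot leave there. If $60^\circ\le\alpha\le90^\circ$, then $s\le g$ and $s<0.43$ give

$$Rs\le Sg(3.86+0.72\kappa)<Sg(3.46+1.73\kappa)\le mga .$$

Thus $\alpha\le\max(\alpha(0),60^\circ)<90^\circ$, which also bounds $g$ from below.

*Stage II.* Put $x=-s$. Then $\alpha'=-Rx-mga<0$, and $\theta'<0$ on $\theta=0$. There are two remaining faces.

On $\alpha-2\theta=90^\circ$ we have $S<g=x\le1/2$ and $a=1-2x^2$. Substitution in (3) gives

$$-(\alpha-2\theta)'=(x-S)\Big[4S+2x^2(2x-S)+2S^2x\big(3-4(x^2+xS+S^2)\big)\Big]>0 .$$

On $\alpha-3\theta=120^\circ$ we have $0\le a\le1/2\le x$ and $g\ge1/2$, and

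$$-(\alpha-3\theta)'=(R+3A)(x-a)+(R+3A-3B+mg)\,a .$$

By (6) and $n\le2.25S$,

$$R+3A\ge S(10.5g-4.75)>0,$$

$$\begin{aligned}R+3A-3B+mg&=R+mg+3\kappa g(1-g)-3n-6S^2\\ &\ge S(16.25g-5g^2-6.25)>0 .\end{aligned}$$

So neither face is reached. We have $|\beta|\le45^\circ+\alpha/2$ with $\alpha$ decreasing, which bounds $g$ from below. At $\alpha=0$ we have $-40^\circ<\theta<0$, so the orbit enters region III.

*Stage III.* The function $V$ decreases by Lemma 13, and $\alpha'<0$ on $\alpha=0$. On $\alpha=-35^\circ$ the bound on $V$ gives $|s|<0.322$, and $g\ge\cos35^\circ$. Hence $R|s|<2.6S<mg|a|$, so $\alpha'>0$ there. On $\theta=0$ we have $\theta'>0$ and $V<1-\cos35^\circ$.

*Stage IV* is covered by Lemma 13. ∎

**Lemma 15.** *We have $\gamma'>0$ where $\gamma=25^\circ$ in stage I, and where $S=1/4$ in the later stages. We have $\gamma'<0$ where $S=1/16$ in stage IV.*

*Proof.* The sign of $\gamma'$ is that of $m-N/c$. The first formula for $N$ gives $N\le2$. In stage I with $\gamma=25^\circ$ we have $mc>2.23\cdot0.9>2$.

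For $S=1/4$ we have $m=1.4375$. In stage II, $N\le\sqrt2\cos2\theta\le\sqrt2\,c$. In stages III and IV we have $1\le f\le1.36$ and $4|a|^3\le0.76$. Also $0<\cos2\theta/c\le1-1.5s^2$, as one checks by squaring. Therefore

$$N/c\le1.36-2.04s^2+0.76|s|<1.431 .$$

For $S=1/16$ we have $m<0.375$. In stage IV, $c\ge\cos35^\circ+a^2/2$ and $4|a^3s|\le2a^2(a^2+s^2)\le4a^2V\le a^2$. Therefore

$$N/c\ge2c-\frac1c-a^2\ge2\cos35^\circ-\frac1{\cos35^\circ}>0.41 .\qquad∎$$

*Proof of Theorem 12.* By Lemmas 7, 14 and 15, all changes of stage and all crossings of the stopping surfaces are transverse. This gives openness.

Consider an orbit that is never stopped. It avoids $\mathcal E$, and $g,c$ are bounded away from zero. Since $Z/\ell=gc/\sin 2\gamma+O(1)$ as $\gamma\to0$, the angle $\gamma$ is bounded away from zero. The orbit eventually remains in one stage, and the decreasing function of that stage forces its $\omega$-limit set to lie on the axis. The only nonempty compact invariant set there is $\{E^+\}$. Orbits of $W^s$ spiral about the axis, so the final stage is IV. The bound on $\alpha$ can be read from the table. ∎

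## 6. Dependence on the size and on the radius

**Lemma 16.** *As $b\to0$, the vector field of the relative motion of three spheres converges to (2) in $C^2$, uniformly on compact sets of configurations of distinct points. It commutes with $\mu$ and is reversed by $\rho$.*

*Proof.* The symmetries follow from linearity and uniqueness for the Stokes problem. Let $O(r)=(I+rr^{\top}/|r|^2)/|r|$, so that $U=Oe$. Seek the fluid velocity at a point $r$ as $\sum_j\int_{|\xi|=1}O(r-r_j-b\xi)\varphi_j(\xi)\,d\xi$. If $\mathcal S$ is the single layer operator of the unit sphere, then $b$ times the velocity on the $i$-th sphere is

$$\mathcal S\varphi_i+b\sum_{j\ne i}\int O\big(r_i-r_j+b(\,\cdot-\xi)\big)\varphi_j(\xi)\,d\xi .$$

This must be a rigid motion, subject to $\int\varphi_i=e$ and $\int\xi\times\varphi_i=0$. The normalisation $\int\xi\cdot\varphi_i=0$ removes the kernel of $\mathcal S:H^{-1/2}\to H^{1/2}$. Its range consists of the fields of zero flux, and these include the coupling term.

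At $b=0$ we have three copies of the uniquely solvable problem for one sphere. The coupling is analytic in the centres and in $b$, so the solution is analytic too. The mean of $\mathcal S\varphi_i$ over the sphere is $4e/3$. Taking means shows that $\dot r_i-4e/(3b)$ is analytic near $b=0$, where it equals (1). ∎

**Theorem 17.** *If a crossing exists, then Theorem 5 holds.*

*Proof.* For $b=0$, the return map of Theorem 11 lifts to $F_0(X,y)=(\Pi^2X,y+\psi(X))$. Take $C,\lambda$ from Theorem 3, and take $Y$ large in terms of $C$ and $\lambda$. Multiply the difference between the rescaled vector fields for radii $b$ and $0$ by a cutoff in $y$, equal to $1$ on $[-Y,Y]$ and supported in $(-2Y,2Y)$. Extend it with period $4Y$. This keeps the symmetries, and for small $b$ Theorem 3 applies to the return map $F$. It suffices to find the required orbits of $F$ in $|y|\le Y$. Restoring the labels is a finite covering and does not affect the conclusions.

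*Periodic orbits.* The lift of $\rho\Pi$ reverses $F$ and is increasing along the graphs. An increasing involution of $\mathbb R$ is the identity. So if $\omega_i=\omega_{-i}$, this lift fixes the graph over $\omega$ pointwise. If such an $\omega$ also has period $k$, then $F^k$ on this graph is its own inverse, and hence is the identity. In particular $f_{\mathbf 0}=\mathrm{id}$ for the zero sequence $\mathbf 0$. Two applications of (H) now give

$$|f_\omega(y)-y|\le4C\lambda^{j}\qquad\text{if }\omega_i=0\text{ for }|i|\le j. \tag{7}$$

Consider the sequences with $\omega_i=1$ exactly when $k$ divides $i$. The orbits over them with $y_0=0$ are periodic, and by (7) they are bounded independently of $k$. This gives infinitely many periodic orbits.

*Entropy.* Extend a finite word $W$ by zeros on both sides. By (H), each orbit over $W$ has limits $y_\pm$ as $k\to\pm\infty$, and $y_+=\Psi_W(y_-)$ for an increasing homeomorphism $\Psi_W$. For the reversed word $\overline W$, reversibility gives $\Psi_{\overline W}=\Psi_W^{-1}$. Put $I_0=[-10C,10C]$. We use the following observation.

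$(*)$ *If $\Psi_{W'}=\mathrm{id}$ on $I_0$ for all words $W'$ shorter than $W$, then the orbits over $W$ with $y_-\in I_0$ satisfy $|y_k-y_-|\le5C$ for all $k$.*

Indeed, at any time before the last symbol has been applied, (H) and comparison with a prefix of $W$ give the bound $2C$. The last symbol adds at most $C$, and the zeros that follow add at most $2C$.

If $\Psi_W=\mathrm{id}$ on $I_0$ for every $W$, take the closure of all these orbits with $y_-=0$. It is compact, lies in $|y|\le5C$, and has the full shift as a factor.

Otherwise, let $W$ be a shortest word for which $\Psi=\Psi_W$ is not the identity on $I_0$. Then $(*)$ applies to both $W$ and $\overline W$. There is a $y_*$ with $\Psi(y_*)\ne y_*$ and $\Psi^{\pm1}(y_*)\in\operatorname{int}I_0$. To see this, take $y_*=0$ if $\Psi(0)\neq0$, and otherwise take a non-fixed point close to an interior fixed point. Exchanging $W$ and $\overline W$ if necessary, assume that $\Psi(y_*)>y_*$.

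Let $I\subset I_0$ be a slight closed enlargement of $[\Psi^{-1}(y_*),\Psi(y_*)]$. Then $\Psi$ maps $I\cap\{y\le y_*\}$ into $\operatorname{int}I$, and $\Psi^{-1}$ maps $I\cap\{y\ge y_*\}$ into $\operatorname{int}I$.

We build words inductively, always taking the orbit with $y_-=y_*$. Suppose that the current word has $y_+\in I$. Append either $k$ or $k+1$ zeros, followed by $W$ if $y_+\le y_*$ and by $\overline W$ otherwise. By (H), the new orbit is within $O(\lambda^{k/2})$ of $y_+$ in the middle of the gap. By (7) and the continuity of $f_\omega$ in $\omega$, from there on it stays close to the orbit over $W$ or $\overline W$ with backward limit $y_+$. The error tends to zero as $k\to\infty$, uniformly in the preceding word.

Fix $k$ large. The new forward limit then lies in $I$, and by $(*)$ the new part of the orbit lies in $|y|\le16C$. By (H), the changes to any earlier value caused by all later steps sum to at most $C$. So all these orbits lie in $|y|\le17C$. Since $W$ contains the symbol $1$, different choices of the gaps between the blocks give different words. The closure of these orbits therefore has entropy at least $\log2/(k+1+|W|)$.

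In both cases the return times are bounded, so the flow has positive entropy. ∎

## 7. Proof of the heteroclinic crossing

By Theorems 10 and 17, the following result completes the proofs of Theorems 4 and 5.

**Theorem 18.** *The square $\mathcal Q$ contains an exchange crossing.*

*Proof. Step 1: $\mathcal Q$ is a symmetric cross-section.* On $\mathcal Q$ we have $\theta_1+\alpha=90^\circ$. Apply $\rho$ and exchange the labels 2 and 3. This keeps $\theta_1$ and $\alpha$ and changes the sign of $\theta_2$. Hence $\rho$ acts on $\mathcal Q$ by $(\gamma,\theta)\mapsto(\theta,\gamma)$.

Put $k=\cos\theta_1>0.64$. Equations (8) of the Appendix, together with $|\theta_2|<\theta_1$, give

$$\begin{aligned}(\theta_1+\alpha)'&=2\sin^2\theta_1\,(\cos\theta_2-2k-4k^3)+2\cos\theta_2\,(\sin^2\theta_1+\sin^2\theta_2\cos2\theta_1)\\ &\le2\sin^2\theta_1\,\big(1+\max(1,2k^2)-2k-4k^3\big)<0 .\end{aligned}$$

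So $\mathcal Q$ is transverse to the flow.

Let $X\in\mathcal Q_0$. By Theorem 12, orbits starting near $X$ reach a small neighbourhood of $E^+$ without being stopped. They then either lie on the local stable manifold, which is analytic, or follow one of the two unstable branches and are stopped. Thus near $X$ the set $\mathcal Q_0$ is an analytic arc, with $\mathcal Q_+$ on one side and $\mathcal Q_-$ on the other.

*Step 2: the boundary of $\mathcal Q$.* The edge $\gamma=25^\circ$ lies in $\mathcal Q_+$. We claim that for some $\varepsilon>0$,

$$\{\gamma\le\theta,\ \gamma<\varepsilon\}\subset\mathcal Q_- .$$

Take a sequence in $\mathcal Q$ with $\gamma\le\theta$ and $\gamma\to0$. Along a subsequence, $\ell/p=\sin2\gamma/\sin2\theta\le1$ converges. If the limit is zero, the points are eventually in $\mathcal E$.

Otherwise $\theta\to0$, and the shapes converge to a vertical column $u=(0,p)$, $v=(0,p+\ell)$. For this column (2) reads

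$$\dot p=\frac2\ell-\frac2{p+\ell},\qquad \dot\ell=\frac2{p+\ell}-\frac2p .$$

Here $1/p+1/\ell$ is constant, $\ell$ decreases and $p\to\infty$. The column therefore enters the interior of $\mathcal E$ in finite time. By continuity for (2), nearby solutions do the same while $\gamma$ remains arbitrarily small. So they belong to neither $\mathcal Q_+$ nor $\mathcal Q_0$, and the claim follows.

Consequently $\mathcal Z=\mathcal Q_0\cap\rho\mathcal Q_0$ is a compact subset of the open square.

*Step 3: $\mathcal Z$ is finite.* Near a non-isolated point of $\mathcal Z$, the analytic arcs $\mathcal Q_0$ and $\rho\mathcal Q_0$ coincide. The non-isolated points therefore form a compact one dimensional manifold without boundary. If there are any, then $\mathcal Q_0$ contains a circle $\Gamma$.

The orbits in $W^s\setminus\{E^+\}$ also form a circle. The natural map from $\Gamma$ to it is a local homeomorphism, by transversality, and so is onto. Hence for $X\in\Gamma$ the orbit of $\mu X$ meets $\Gamma$ at some point $X'$. Here $\mu(\theta,\alpha,\gamma)=(-\theta,-\alpha,\gamma)$.

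Either $\mu X$ lies on the forward orbit of $X'$, or $\mu X'$ lies on the forward orbit of $X$. But $\alpha\le-40^\circ$ on $\mu\mathcal Q$, whereas $\alpha>-35^\circ$ on forward orbits from $\mathcal Q_0$. This contradiction shows that $\mathcal Z$ is finite.

*Step 4: shooting.* The diagonal $\gamma=\theta$ begins in $\mathcal Q_-$ and ends in $\mathcal Q_+$. It meets $\mathcal Q_0$ only at points of the finite set $\mathcal Z$. So there is a point $h\in\mathcal Z$ at which the diagonal passes from $\mathcal Q_-$ to $\mathcal Q_+$.

Take linear coordinates $(\xi,\chi)$ centred at $h$ with $\rho(\xi,\chi)=(\xi,-\chi)$. There are two cases.

- If $\mathcal Q_0$ is transverse to the diagonal, it is a graph $\xi=\varphi(\chi)$. The odd function $\varphi(\chi)-\varphi(-\chi)$ has an isolated zero at $0$, and so changes sign.
- Otherwise $\mathcal Q_0$ is a graph $\chi=\varphi(\xi)$, and $\rho\mathcal Q_0$ is the graph of $-\varphi$. The function $\varphi$ changes sign by the choice of $h$.

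In both cases the two analytic arcs meet with finite odd order, so $h$ is a crossing.

As the orbit of $h$ approaches $E^+$, the particles are in the order $2,3,1$ from left to right. The orbit is invariant under $\rho$ combined with the exchange of the labels 2 and 3, so their order at $E^-$ is $3,2,1$. Thus $h$ is an exchange crossing. ∎

## 8. Appendix

*Proof of Lemma 6.* Put $\sigma=\sin2\gamma$, $P=\cos(\theta_2-\alpha)$ and $Q=\cos(\theta_1-\alpha)$. The law of sines gives $\ell:p:q=\sigma:P:Q$. The component of $\dot u$ normal to $u$ is, by (2),

$$p\,\dot\theta_1=-\frac{\sin\theta_1+Qa}{\ell}+\frac{\sin\theta_1+\sigma\cos\theta_2}{q}.$$

Treating $v$ and $w$ in the same way and passing to the time $\tau$, we obtain

$$\begin{aligned}
\theta_1'&=(\sigma-Q)\sin\theta_1-Q^2a+\sigma^2\cos\theta_2,\\
\theta_2'&=(\sigma-P)\sin\theta_2-P^2a-\sigma^2\cos\theta_1,\\
\alpha'&=(P-Q)\cos\alpha+P^2\cos\theta_2-Q^2\cos\theta_1 .
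\end{aligned}\tag{8}$$

The boundary faces $\theta_1=\theta_2$, $\theta_1-\alpha=90^\circ$ and $\theta_2-\alpha=-90^\circ$ are invariant under (8). Hence so is the domain.

We now use the identities

$$\begin{gathered}
P-Q=2S\sin\beta,\qquad P^2-Q^2=\sigma\sin2\beta,\qquad P^2+Q^2=1+\kappa\cos2\beta,\\
Q\sin\theta_1+P\sin\theta_2=a+\kappa(2sg-a),\\
Q\sin\theta_1-P\sin\theta_2=\sigma\cos(\alpha+2\beta).
\end{gathered}$$

The sum and the difference of the first two equations in (8) give

$$\theta'=\sigma(\cos\gamma+\sigma S)\,s-\kappa gs-(1-\kappa\sin^2\beta)\,a,$$

$$2\gamma'=\sigma\big[(2S+2\sigma\cos\gamma)\,c-\cos(\alpha+2\beta)+a\sin2\beta\big].$$

These are the first and third equations of (3). The last equation in (8) becomes

$$\alpha'=S\big[2\sin\beta\cos\alpha+(1+\kappa)\,c\sin2\beta+(1+\kappa\cos2\beta)\,s\big].$$

Substituting $\sin\beta\cos\alpha=s-ga$ and $c\sin\beta=sg-a$ gives $\alpha'=Rs-mga$. The second formula for $N$ follows on expanding $\cos2\beta$ and $\sin 2\beta$ with $\beta=\theta-\alpha$. ∎
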